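# Optimal Reliability and Secrecy Functions of Poisson and White Gaussian Wiretap Channels at All Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Endo and Sasaki described a wiretap code by two exponents, one for Bob's decoding error and one for the distance of Eve's observation from a target distribution. They gave achievable exponents and left the converse open. We determine the optimal tradeoff between the rate and the two exponents, at all rates and over all stochastic encoders, for two continuous-time channels. For the Poisson wiretap channel without dark current, under the divergence criterion with a stationary target, their pair of functions is exactly optimal. For the white Gaussian wiretap channel without bandwidth limit, under the variational criterion with pure noise as the target, orthogonal signals are exactly optimal. Neither result restricts the channel gains. With dark currents, we determine the whole tradeoff when Eve is sufficiently weak, and we find a sharp threshold beyond which concatenation beats the straight-line part of the random coding secrecy function. The main tool is a straight-line converse for the secrecy exponent.

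## I. Introduction

Wyner [1] and Csiszár and Körner [2] found the largest rate at which a message can be sent reliably to Bob and secretly from Eve. A designer also needs to know how fast the error and the leakage can vanish below that rate. Building on Hayashi [3], Han, Endo and Sasaki [4] expressed this through a pair of reliability and secrecy functions. They computed the pair for Gaussian channels and for the Poisson wiretap channel, whose secrecy capacity is due to Laourine and Wagner [5]. They noted that their functions are only achievable, since no converse was available.

Later work determined the exact exponents of random code ensembles [6], [7], which does not exclude better codes. Converses for all codes are known at fixed error and leakage [8], [9] and for the strong converse exponent [10]. For privacy amplification, the optimal exponent is known above a critical rate [11]. To our knowledge, the optimal pair of functions has not been determined at all rates for a channel that is noisy to both receivers.

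Even without an eavesdropper, the reliability function is known at all rates for few channels. The classical examples are the white Gaussian channel [12] and the Poisson channel [13]. We prove the wiretap counterparts of these two results (Theorems 4.1, 4.2 and 6.1). The secrecy criteria are those of [4], which hide both the message and the fact that a message is sent; see also [14]. Covert communication over these channels is studied in [15].

The converse faces two difficulties. A stochastic encoder may use unlimited randomness that Bob never decodes, so a general code has no given "resolvability rate". Also, both functions have straight-line parts, which a change of measure alone does not reach. We use $I(X;U|K)$ in place of the resolvability rate, where $K$ is the message, $X$ the waveform, and $U$ the output of a weakened version of Bob's channel. Reliability bounds this quantity from above, by an adaptation of the method of Shannon, Gallager and Berlekamp [16]. Secrecy bounds it from below, through the overlap of two waveforms drawn from one posterior distribution. The principle that a small divergence rules out a large overlap is known in high-dimensional inference [17], [18]. We need it at exponential precision.

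The paper is arranged as follows. Section II gives the definitions, and Section III states the direct and converse bounds. Section IV applies them to the Poisson channel, and Section V shows when concatenation improves on them. Section VI treats the Gaussian channel. The longer proofs are in the appendices.

## II. Preliminaries and basic concepts

### A. Poisson wiretap channel and cost constraint

Let $\Pi_\lambda$ be the law of the Poisson process on $[0,T]$ with intensity function $\lambda$, and let $N$ be its number of points. A pair $g=(g_0,g_1)$ with $0\le g_0<g_1$ stands for the channel that maps a waveform $x:[0,T]\to[0,1]$ to $\Pi_{g(x)}$, where $g(x)=g_0+(g_1-g_0)x$. The channels of Bob and Eve are
$$b=(\lambda_y,\ A_y+\lambda_y),\qquad c=(\lambda_z,\ A_z+\lambda_z),$$
where $\lambda_y,\lambda_z$ are the dark currents. The cost constraint is $|x|:=\int x\,dt\le\Gamma T$.

Fix a duty cycle $q\in(0,1)$ with $q\le\Gamma$. Operations on pairs are componentwise, and logarithms are natural. Put $d(s\|t)=s\log(s/t)-s+t$ and
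$$\bar g=\langle g\rangle=(1-q)g_0+qg_1,\qquad I(g)=\langle d(g\|\bar g)\rangle,\qquad h(g)=(\sqrt{g_1}-\sqrt{g_0})^2 .$$

Write $v\preceq u$ if $v_1-v_0\le u_1-u_0$ and $v_1u_0\le u_1v_0$. Then $v=\kappa u+\lambda$ for constants $0<\kappa\le1$ and $\lambda\ge0$. Thus $v$ is a degraded version of $u$, obtained by thinning and adding independent points. The relation is transitive and implies $h(v)\le h(u)$.

### B. Error probability, secrecy measure and optimal tradeoff

The message $K$ is uniform on $\{1,\dots,M\}$. Given $K=k$, Alice draws $X$ from an arbitrary distribution $\mu_k$ on waveforms satisfying the cost constraint. Let $\epsilon$ be Bob's average error probability, and let $P_k$ be the law of Eve's output given $K=k$. The target is $\pi=\Pi_{\bar c}$. It is the continuous-time limit of the output due to the independent on-off slots on which [4] bases its Poisson formulas. The secrecy measure is
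$$\delta=\frac1M\sum_k D(P_k\|\pi).$$

**Definition 2.1.** For $F,S\ge0$, a rate $R$ is *$(F,S)$-achievable* if there are codes, one for each $T$, with $\epsilon\to0$, $\delta\to0$ and
$$\log M\ge RT-o(T),\qquad \epsilon\le e^{-FT+o(T)},\qquad \delta\le e^{-ST+o(T)}.$$
The supremum of such rates is $R^*(F,S)$.

**Remark 2.1.** At least a third of the messages have error at most $3\epsilon$ and divergence at most $3\delta$. Hence the maximum criteria of [4] give the same $R^*$, and we may always take $\log M=RT+o(T)$. If Alice may choose the duty cycle of the target, our formulas are to be maximized over $q$.

### C. Exponent functions and test channels

For $\rho,\sigma\in[0,1]$ define
$$\phi(\rho)=\bar b-\langle b^{1/(1+\rho)}\rangle^{1+\rho},\qquad \psi(\sigma)=\langle c^{1+\sigma}\rangle\bar c^{-\sigma}-\bar c,$$
$$\tilde b_\rho=b^{1/(1+\rho)}\langle b^{1/(1+\rho)}\rangle^{\rho},\qquad \tilde c_\sigma=c\,(c/\bar c)^\sigma .$$
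The function $\phi$ is strictly concave and $\psi$ is strictly convex. Direct calculation gives
$$\phi'(\rho)=I(\tilde b_\rho),\qquad F_\rho:=\langle d(\tilde b_\rho\|b)\rangle=\phi(\rho)-\rho\phi'(\rho),$$
$$\psi'(\sigma)=\langle\tilde c_\sigma\log(c/\bar c)\rangle,\qquad S_\sigma:=\langle d(\tilde c_\sigma\|c)\rangle=\sigma\psi'(\sigma)-\psi(\sigma),$$
$$\phi(1)=q(1-q)h(b),\qquad \psi(1)=q(1-q)h(\tilde c_1),\qquad h(\tilde c_1)=A_z^2/\bar c .$$

Let $\rho=\rho(F)$ and $\sigma=\sigma(S)$ solve $F_\rho=\min\{F,F_1\}$ and $S_\sigma=\min\{S,S_1\}$. Define the continuous monotone functions
$$R_B(F)=\sup_{0<r\le1}\frac{\phi(r)-F}{r}=\phi'(\rho)-(F-F_\rho),$$
$$R_E(S)=\inf_{0<s\le1}\frac{\psi(s)+S}{s}=\psi'(\sigma)+(S-S_\sigma).$$
Their straight-line parts are $R_B=\phi(1)-F$ for $F\ge F_1$ and $R_E=\psi(1)+S$ for $S\ge S_1$.

For $F<\phi(1)$ the *test channels* are
$$u[F]=\theta\,\tilde b_\rho,\qquad v[S]=\tilde c_\sigma,\qquad\text{where}\quad \theta=\max\Big\{\frac{R_B(F)}{\phi'(\rho)},\ \frac{\sqrt{b_0}}{\langle\sqrt b\rangle}\Big\}.\tag{2.1}$$
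Note that $\theta=1$ exactly when $F\le F_1$. As $F$ grows, neither the mean of $u[F]$ nor the ratio of its upper to its lower component increases. As $S$ grows, the upper component of $v[S]$ does not decrease and the lower one does not increase. Hence
$$u[F]\preceq u[F'],\qquad v[S']\preceq v[S]\qquad(F'\le F,\ S'\le S).\tag{2.2}$$

## III. Evaluation of reliability and secrecy

### A. Direct part

We allow concatenation with an auxiliary channel that acts on blocks of length $\tau$. Let $\nu$ be a distribution on finitely many $\{0,1\}$-valued waveforms on $[0,\tau]$, each with integral $q\tau$. Let $\Lambda$ and $\ell$ be the densities of Bob's and Eve's outputs under $\nu$, with respect to $\Pi_{\bar b}$ and $\Pi_{\bar c}$. With expectations under these reference laws, put
$$\phi_\nu(\rho)=-\frac1\tau\log E\Big[\big(E[\Lambda^{1/(1+\rho)}\mid N]\big)^{1+\rho}\Big],\qquad \psi_\nu(\sigma)=\frac1\tau\log E[\ell^{1+\sigma}].$$

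**Theorem 3.1.** For all $\rho,\sigma\in(0,1]$,
$$R^*(F,S)\ge\frac{\phi_\nu(\rho)-F}{\rho}-\frac{\psi_\nu(\sigma)+S}{\sigma}.$$
In particular, $R^*(F,S)\ge[R_B(F)-R_E(S)]^+$.

*Proof:* See Appendix A. ∎

This theorem combines Wyner's independent waveforms [13] with the estimates used in [4]. The new work is in the converse.

### B. Converse part

**Theorem 3.2.** Let $R>0$ be $(F,S)$-achievable. Then $F<\phi(1)$. Moreover, $R\le R_B(F)-R_E(S)$ under either of the following conditions:

(a) $v[S]\preceq u[F]$;

(b) $S>\max\{S_1,I(c)\}$ and $h(\tilde c_1)\le h(u[F])$.

Fix codes achieving $R$, with $\log M=RT+o(T)$. We make three preparations.

*On-off waveforms.* We may assume that $X$ takes finitely many values, all $\{0,1\}$-valued. To see this, fix $T$ and cut $[0,T]$ into dyadic slots of length $\Delta$. Replace $x$ by its slot averages, and then by independent Bernoulli values with these means. The first step changes the output laws in $L^1$ by at most a constant times the $L^1$ change of $x$. The second changes them by $O(\Delta^2)$ per slot. So the output laws converge in $L^1$ as $\Delta\to0$, and $\epsilon$ converges. So does $\delta$, by dominated convergence, because
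$$f_k:=dP_k/d\pi\le e^{\bar cT}(c_1/\bar c)^N.\tag{3.1}$$
Choose $\Delta$ so that $\epsilon$ and $\delta$ change by at most $e^{-T^2}$. The cost constraint may be lost, but the converse does not use it.

*Weights and overlaps.* Since $\delta\to0$, Eve's count satisfies $N/T\to\bar c$ in probability. Given $X$, it is Poisson with mean $A_z|X|+\lambda_zT$. Hence $|X|=qT+o(T)$ in probability and in mean. Define the *overlap*
$$\omega=\omega(x,x')=\int(x-q)(x'-q)\,dt .$$
Identify waveforms with their supports. If $X'$ has the same law as $X$, then
$$|X\setminus X'|=q(1-q)T-\omega+o(T),\qquad |X'\setminus X|=q(1-q)T-\omega+o(T).\tag{3.2}$$

*Change of measure.* For probability laws $Q\ll P$,
$$P(\mathcal A)\ge e^{-t}\,Q\big(\mathcal A\cap\{\log(dQ/dP)\le t\}\big).\tag{3.3}$$
Suppose that $\lambda,\lambda'$ take values in a fixed finite set and that $\lambda=0$ wherever $\lambda'=0$. Under $\Pi_\lambda$, the variable $\log(d\Pi_\lambda/d\Pi_{\lambda'})$ has mean $\int d(\lambda\|\lambda')\,dt$ and variance $O(T)$. It is therefore within $o(T)$ of its mean in probability. We call this mean the *cost* of replacing $\lambda'$ by $\lambda$.

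Given an observation $U$ of $X$, a *replica* is a conditionally independent copy $X'$ of $X$ given $(K,U)$.

**Lemma 3.1 (Reliability).** Let $0\le F'<\min\{F,\phi(1)\}$, or $F'=F=0$. Let $U$ be the output of $u[F']$ due to $X$, and let $X'$ be a replica. Then
$$I(X;U|K)\le T(R_B(F')-R)+o(T),\qquad \Pr\{\omega(X,X')\ge1\}\to1 .$$

*Proof:* See Appendix B. ∎

**Lemma 3.2 (Secrecy).** Let $U$ be the output of a channel $u$ due to $X$, and suppose that its replica satisfies $\Pr\{\omega(X,X')\ge1\}\to1$. Let $0\le S'<S$, or $S'=S=0$. Suppose that either

(a) $v[S']\preceq u$, or

(b) $S>\max\{S_1,I(c)\}$ and $h(\tilde c_1)\le h(u)$.

Then $I(X;U|K)\ge TR_E(S')-o(T)$.

*Proof:* See Appendix C. ∎

*Proof of Theorem 3.2:* Lemma 3.1 gives $R\le R_B(F')$. Since $R>0$ and $R_B(\phi(1))=0$, this forces $F<\phi(1)$. By (2.2), each condition of the theorem implies the corresponding condition of Lemma 3.2 with $u=u[F']$. The two lemmas then give $R\le R_B(F')-R_E(S')$. Let $F'\to F$ and $S'\to S$. ∎

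## IV. Optimal reliability and secrecy functions of Poisson wiretap channel

We now ask when
$$R^*(F,S)=[R_B(F)-R_E(S)]^+ .\tag{4.1}$$

### A. Channels without dark current

**Theorem 4.1.** Let $\lambda_y=\lambda_z=0$. Then (4.1) holds for all $A_y,A_z,q$ and all $F,S\ge0$. That is,
$$R^*(F,S)=\left[\sup_{0<\rho\le1}\frac{A_y(q-q^{1+\rho})-F}{\rho}-\inf_{0<\sigma\le1}\frac{A_z(q^{1-\sigma}-q)+S}{\sigma}\right]^+ .$$

*Proof:* Suppose first that $R_B(F)\ge R_E(S)$. The test channels have the form $(0,u_1)$ and $(0,v_1)$, and
$$qu_1\log(1/q)=I(u[F])=R_B(F)\ge R_E(S)\ge\psi'(\sigma)=qv_1\log(1/q).$$
So $v[S]\preceq u[F]$, and Theorems 3.1 and 3.2 apply.

Suppose next that $R_B(F)<R_E(S)$ and $A_y\ge A_z$. Since $R_B(0)\ge R_E(0)$, there is $t\in[0,1)$ with $R_B(tF)=R_E(tS)$. Then $R^*(F,S)\le R^*(tF,tS)=0$.

Finally, if $A_y<A_z$, thin Eve's output until $A_z=A_y$. This does not increase $\delta$, so again $R^*=0$. ∎

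**Remark 4.1.** At a rate $R>0$, the optimal exponents are thus traced by
$$F=\max_{0\le\rho\le1}\{A_y(q-q^{1+\rho})-\rho(R+r)\},\qquad S=\max_{0\le\sigma\le1}\{\sigma r-A_z(q^{1-\sigma}-q)\}$$
as $r$ runs from $I(c)$ to $I(b)-R$. These are the functions of [4, Sec. VI] without dark current. The rate shifting proposed there attains the whole optimal tradeoff, and no concatenation improves on it.

### B. Channels with dark current

**Theorem 4.2.**

1. If $c^2/\bar c\preceq b$, then (4.1) holds for $F=0$ and all $S$. This determines the optimal secrecy function at all rates.
2. If $\lambda_y,\lambda_z>0$ and
$$(c_1/c_0)^4\le b_1/b_0,\qquad (c_1^2-c_0^2)/\bar c\le\sqrt{b_0b_1}-b_0,\tag{4.2}$$
then (4.1) holds for all $F$ and $S$. With the other parameters fixed, (4.2) holds for all sufficiently small $A_z$.

*Proof:* We always have $v[S]\preceq\tilde c_1=c^2/\bar c$. For the first assertion, $u[0]=b$. For the second, (4.2) says that $c^2/\bar c\preceq\sqrt{b_0b}$, while (2.1) and (2.2) give $\sqrt{b_0b}\preceq u[F]$ for all $F<\phi(1)$. In both cases condition (a) of Theorem 3.2 holds. ∎

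**Example 4.1.** The numerical example of [4] has $A_y=12$, $\lambda_y=0.5$, $A_z=5$, $\lambda_z=1.5$ and $q=0.38$. The components of $c^2/\bar c$ have difference about $11.76\le12$ and ratio about $18.8\le25$, so the first assertion applies. As the rate tends to zero, the optimal secrecy exponent tends to $I(b)-\psi(1)\approx1.85$. The Poisson formula of [4] has $\langle c^{1/(1-\sigma)}\rangle^{1-\sigma}-\bar c$ in place of $\psi(\sigma)$, and gives about $1.06$.

## V. Concatenation for Poisson wiretap channel

With dark currents, some condition is necessary for (4.1).

**Theorem 5.1.** Let $S>0$ and $R_B(F)\ge R_E(S)$, and put $\rho=\rho(F)$, $\sigma=\sigma(S)$. If $h(\tilde b_\rho)<h(\tilde c_\sigma)$, then $R^*(F,S)>R_B(F)-R_E(S)$.

*Proof:* Put $w=q(1-q)$. Let $\nu$ be uniform on two on-off waveforms $x_\pm$ on $[0,\tau]$ with $|x_\pm|=q\tau$ and $|x_+\setminus x_-|=w\tau$. Write $\Lambda=(\Lambda_++\Lambda_-)/2$ and $\ell=(\ell_++\ell_-)/2$.

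Assume first that $\rho>0$. Put $\alpha=1/(1+\rho)$, $m=\langle b^\alpha\rangle/\bar b^\alpha$ and $\gamma=1-2^{\alpha-1}\ge\rho/4$. We have $E[\Lambda_\pm^\alpha|N]=m^N$. The inequality $(s+t)^\alpha\le s^\alpha+t^\alpha-(2-2^\alpha)\min(s,t)^\alpha$ gives
$$E[\Lambda^\alpha|N]\le2^{1-\alpha}m^N(1-\gamma y_N),\qquad y_N=m^{-N}E[\min(\Lambda_+,\Lambda_-)^\alpha|N]\in[0,1].$$
Raise this to the power $1+\rho$, and use $(1-\gamma y_N)^{1+\rho}\le1-\gamma y_N$ together with
$$m^{N\rho}\Lambda_\pm^\alpha\,d\Pi_{\bar b}=e^{-\tau\phi(\rho)}\,d\Pi_{\tilde b_\rho(x_\pm)} .$$
The result is
$$e^{-\tau\phi_\nu(\rho)}\le2^\rho e^{-\tau\phi(\rho)}(1-\gamma p),\qquad p=\int\min\big(d\Pi_{\tilde b_\rho(x_+)},d\Pi_{\tilde b_\rho(x_-)}\big).$$
Replacing either of these two intensities by their geometric mean costs $w\tau h(\tilde b_\rho)$. Hence $p\ge e^{-w\tau h(\tilde b_\rho)-o(\tau)}$.

For Eve, use $(s+t)^\beta\le s^\beta+t^\beta+2(st)^{\beta/2}$ with $\beta=1+\sigma\le2$. Since $\ell_\pm^\beta\,d\pi=e^{\tau\psi(\sigma)}d\Pi_{\tilde c_\sigma(x_\pm)}$, we get
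$$e^{\tau\psi_\nu(\sigma)}\le2^{-\sigma}e^{\tau\psi(\sigma)}\big(1+e^{-w\tau h(\tilde c_\sigma)}\big).$$
The powers of $2$ cancel in Theorem 3.1, which gives
$$R^*(F,S)\ge\frac{\phi(\rho)-F}{\rho}-R_E(S)+\frac1\tau\Big(\frac p4-\frac{e^{-w\tau h(\tilde c_\sigma)}}{\sigma}\Big).$$
The first term is $R_B(F)$, and the last is positive for large $\tau$. If $F=0$, fix $\tau$ so that the last term is positive with $p$ evaluated at $\rho=0$, and let $\rho\downarrow0$. ∎

Together with Theorem 3.2(b), this gives an exact threshold.

**Corollary 5.1.** Let $F\le F_1$, $S>\max\{S_1,I(c)\}$ and $R_B(F)\ge R_E(S)$. Then (4.1) holds if and only if $h(\tilde b_{\rho(F)})\ge A_z^2/\bar c$. For $F=0$ the condition is
$$\big(\sqrt{A_y+\lambda_y}-\sqrt{\lambda_y}\big)^2\ge\frac{A_z^2}{qA_z+\lambda_z}.$$

**Example 5.1.** Both cases occur. Take $F=0$ and let $\lambda_y=\lambda_z\to\infty$. In this limit the range of $S$ in the corollary is nonempty for $A_z/A_y<1/\sqrt3$, and the threshold is $A_z/A_y=1/2$.

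## VI. Optimal reliability and secrecy functions of Gaussian wiretap channel

Let the input be any $x\in L^2[0,T]$ under a power constraint, normalized to $\|x\|^2\le2T$. Bob observes $bx$ and Eve observes $cx$, each in standard white noise. In this section and Appendix D, $b$ and $c$ are positive numbers, so the two channel capacities are $b^2$ and $c^2$.

The target $\pi$ is the law of the noise alone. The secrecy measure is the variational measure of [4],
$$\partial=\frac1M\sum_k\|P_k-\pi\|_1 .$$
Define $R^*_\partial$ by Definition 2.1 with $\partial$ in place of $\delta$.

**Theorem 6.1.** For all $b,c>0$, $F\ge0$ and $S>0$,
$$R^*_\partial(F,S)=[R_B^G(F)-R_E^G(S)]^+,$$
where
$$R_B^G(F)=\begin{cases}(b-\sqrt F)^2,&F\le b^2/4,\\ b^2/2-F,&F\ge b^2/4,\end{cases}\qquad R_E^G(S)=\begin{cases}(c+\sqrt S)^2,&S\le c^2,\\ 2(S+c^2),&S\ge c^2.\end{cases}$$
Orthogonal signals attain this tradeoff.

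*Proof:* See Appendix D. ∎

## VII. Concluding remarks

We have determined the optimal pair of reliability and secrecy functions at all rates for the Poisson channel without dark current, for the Poisson channel with dark currents and a weak eavesdropper, and for the white Gaussian channel.

Two questions remain. First, with dark currents we do not know $R^*$ in general outside the conditions of Theorem 3.2, and Theorem 5.1 shows that (4.1) cannot always be the answer. Second, our converses use the prescribed target. They make no claim about the weaker criterion that bounds only the mutual information between the message and Eve's output.

## Appendix A: Proof of Theorem 3.1

Give each message $L$ dummy indices. Split the binary digits of $t/\tau$ into $ML$ infinite subsequences. This yields measure-preserving maps $\chi_1,\dots,\chi_{ML}$ of $[0,\tau]$ that are independent when $t$ is uniform.

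Alice picks one of the $L$ indices $j$ of her message uniformly. In each block of length $\tau$ she sends $x\circ\chi_j$, with a fresh $x\sim\nu$. On the remaining interval she sends the constant $q$. The cost is exactly $qT$.

Because every waveform has integral $q\tau$, Bob's density in one block is
$$\sum_x\nu(x)\prod_t\frac{b(x(\chi_j(t)))}{\bar b},$$
with the product taken over the observed points. Let $\Lambda_j$ be the product of these densities over the blocks. Under the reference law, given the vector $\mathbf N$ of block counts, the points are independent and uniform in their blocks. So the $\Lambda_j$ are conditionally i.i.d. with mean one. The same holds for Eve's densities $\ell_j$.

With $\alpha=1/(1+\rho)$, Gallager's bound for maximum likelihood decoding and Jensen's inequality give
$$\epsilon\le E\Big[\Lambda_1^\alpha\Big(\sum_{j\ne1}\Lambda_j^\alpha\Big)^\rho\Big]\le(ML)^\rho E\big[(E[\Lambda_1^\alpha|\mathbf N])^{1+\rho}\big]=(ML)^\rho e^{-T\phi_\nu(\rho)+O(1)}.$$
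By symmetry, Jensen's inequality and $\log(1+s)\le s^\sigma/\sigma$,
$$\delta=E\Big[\ell_1\log\frac{\ell_1+\dots+\ell_L}{L}\Big]\le E\Big[\ell_1\log\Big(1+\frac{\ell_1}L\Big)\Big]\le\frac{e^{T\psi_\nu(\sigma)+O(1)}}{\sigma L^\sigma}.$$
Take $T^{-1}\log L$ slightly above $(\psi_\nu(\sigma)+S)/\sigma$ and $T^{-1}\log(ML)$ slightly below $(\phi_\nu(\rho)-F)/\rho$. This proves the first claim.

If $\nu$ is a point mass, the Poisson generating function gives $\phi_\nu=\phi$ and $\psi_\nu=\psi$. Rate zero is achieved by the constant waveform $q$. ∎

## Appendix B: Proof of Lemma 3.1

Write $u=u[F']=\theta\tilde b_\rho$. By (2.1),
$$\theta F_\rho+(1-\theta)\phi(1)\le F'.\tag{B.1}$$
Indeed, equality holds if $\theta=1$. Otherwise $\rho=1$, and the left side is $\phi(1)-\theta\phi'(1)\le\phi(1)-R_B(F')=F'$.

We first record a Plotkin-type bound. Let $(K,X)$ and $(K^\circ,X^\circ)$ be conditionally i.i.d. given a variable $W$. Let $\mathcal L$ be an event determined by $(K,X,W)$, of probability at least $\zeta$, on which the posterior probability $p(K|W)$ is at most $1/T$. Let $\mathcal L^\circ$ be the same event for the copy, and put $\omega=\omega(X,X^\circ)$. Then
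$$E[\omega\mathbf 1_{\mathcal L\cap\mathcal L^\circ}]=E\big\|E[(X-q)\mathbf 1_{\mathcal L}|W]\big\|_2^2\ge0 .$$
Also $\omega\le2T$, $\Pr(\mathcal L\cap\mathcal L^\circ)\ge\zeta^2$ and $\Pr(\mathcal L\cap\{K=K^\circ\})\le1/T$. Hence, for $0<\eta<1$, the symmetric event
$$\mathcal A=\mathcal L\cap\mathcal L^\circ\cap\{K\ne K^\circ,\ \omega\ge-\eta T\}\quad\text{satisfies}\quad\Pr(\mathcal A)\ge\eta\zeta^2/3-1/T.\tag{B.2}$$

Put $g=\sqrt{b(X)b(X^\circ)}$. Since $d(\sqrt{b_0b_1}\|b_0)+d(\sqrt{b_0b_1}\|b_1)=h(b)$, relation (3.2) shows that on $\mathcal A$
$$\int d(g\|b(X))\,dt\le T\big(\phi(1)+\eta h(b)\big)+o(T).\tag{B.3}$$

**Step 1: $U$ nearly determines the message.** We claim that
$$\Pr\{p(K|U)\le1/T\}\to0.\tag{B.4}$$
If $F'=F=0$, then $u=b$ and this probability is at most $\epsilon+1/T$.

Otherwise, suppose that it is at least $\zeta>0$ along a subsequence. Apply (B.2) to this event with $W=U$. Draw $Y''\sim\Pi_{(1-\theta)g}$, and feed the superposition $U+Y''$ to Bob's decoder. The joint law $Q$ is invariant under exchanging $(K,X)$ and $(K^\circ,X^\circ)$. On $\mathcal A$ the decoder misses at least one of the two messages. So the event that $\mathcal A$ occurs and the decoder misses $K$ has probability at least $Q(\mathcal A)/2$.

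Let $P$ be the law under which $U\sim\Pi_{\theta b(X)}$, the copy is drawn from the same kernel given $U$, and $Y''\sim\Pi_{(1-\theta)b(X)}$. Under $P$, the superposition is Bob's true output. By (B.1) and (B.3), passing from $P$ to $Q$ costs at most $T(F'+\eta h(b))+o(T)$ on $\mathcal A$. Now (3.3) gives
$$\epsilon\ge e^{-T(F'+\eta h(b))-o(T)},\tag{B.5}$$
which contradicts $F'<F$ for small $\eta$. This proves (B.4).

At most $T$ messages have posterior probability above $1/T$. Hence (B.4) gives $H(K|U)=o(T)$, and so $I(K;U)=RT+o(T)$.

**Step 2: $I(X;U)\le TR_B(F')+o(T)$.** Together with Step 1, this will prove the first assertion. If the first term attains the maximum in (2.1), then
$$I(X;U)\le E\int d(u(X)\|\bar u)\,dt=TI(u)+o(T)=TR_B(F')+o(T).$$

Otherwise $b_0>0$, $u=\sqrt{b_0b}$ and $R_B(F')=\phi(1)-F'$. Let $i(x,U)=\log(d\Pi_{u(x)}/dP_U)(U)$, and let $i_x$ be its mean under $\Pi_{u(x)}$. By convexity of divergence, $i_x=O(T)$ uniformly in $x$.

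We use the Poincaré inequality [19, Ch. 18]: under $\Pi_\lambda$,
$$\operatorname{Var}G\le E\int\big(G(U+\{t\})-G(U)\big)^2\lambda(t)\,dt,$$
where $U+\{t\}$ is $U$ with a point added at $t$. Adding a point changes $i(x,U)$ by at most $\log(u_1/u_0)$. So $i(x,U)$ has variance $O(T)$ under $\Pi_{u(x)}$.

Suppose the claim fails. Since $I(X;U)=Ei_X$, the event $\mathcal L=\{i_X\ge TR_B(F')\}$ has probability at least some $\zeta>0$ along a subsequence. Apply (B.2) with $W$ constant, and draw $Y\sim\Pi_g$. As before, with probability bounded away from zero, $\mathcal A$ occurs and the decoder applied to $Y$ misses $K$.

Let $Q_x$ be the law of $Y$ given $X=x$, averaged over $X^\circ$. The log-density of $(K,X,Y)$ with respect to its true law is
$$\log\frac{dQ_X}{d\Pi_{b(X)}}=\log\frac{d\Pi_g}{d\Pi_{b(X)}}-j,\qquad j=\log\frac{d\Pi_g}{dQ_X}.\tag{B.6}$$
Keep each point $t$ of $Y$ with probability $\sqrt{b_0/b(X(t))}$, and call the result $U^\circ$. This thinning depends only on $X$. It maps $\Pi_g$ to $\Pi_{u(X^\circ)}$ and $Q_X$ to $P_U$. Therefore
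$$E[e^{-j}\mid X,X^\circ,U^\circ]=e^{-i(X^\circ,U^\circ)}.$$
Markov's inequality and the variance bound give $j\ge i_{X^\circ}-o(T)$ in probability. On $\mathcal A$ we have $i_{X^\circ}\ge T(\phi(1)-F')$. By (B.3), the quantity (B.6) is then at most $T(F'+\eta h(b))+o(T)$. This again yields the contradiction (B.5).

**Step 3: the replica overlaps.** Let $\Lambda_x=d\Pi_{u(x)}/d\Pi_{\bar u}$, $\Lambda_k=\sum_x\mu_k(x)\Lambda_x$ and $\Lambda=M^{-1}\sum_k\Lambda_k$. We have $p(K|U)=\Lambda_K/(M\Lambda)$ and $\Pr\{\Lambda(U)\le1/T\}\le1/T$. So (B.4) gives $\Pr\{\Lambda_K(U)\ge M/T^2\}\to1$.

Put $\kappa=(u_1-u_0)^2/\bar u$. For fixed $x,x'$, the Poisson generating functional gives $E[\Lambda_{x'}(U)|X=x]=e^{\kappa\omega(x,x')}$. The replica equals $x'$ with conditional probability $\mu_K(x')\Lambda_{x'}/\Lambda_K$. Hence
$$\Pr\{\omega(X,X')<1,\ \Lambda_K(U)\ge t\}\le e^\kappa/t .\tag{B.7}$$
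Take $t=M/T^2$, which tends to infinity because $R>0$. ∎

## Appendix C: Proof of Lemma 3.2

Let $\ell_x=d\Pi_{c(x)}/d\pi$, so that $f_k=\sum_x\mu_k(x)\ell_x$ and $D(P_k\|\pi)=E_\pi d(f_k\|1)$. Since $d(t\|1)\ge t/6$ for $t\ge2$, Eve's output $Z$ satisfies
$$\Pr\{f_K(Z)>2\}\le6\delta.\tag{C.1}$$

**Step 1: the curved part.** Assume (a), and put $\sigma=\sigma(S')$. Degrade $U$ to obtain the output $V$ of $\tilde c_\sigma$. Replacing $Z$ by $V$ costs $TS_\sigma+o(T)$. Either $S_\sigma<S$, or $S=0$ and $V$ has the same conditional law as $Z$. So (C.1) and (3.3) give
$$\Pr\{f_K(V)>2\}\to0.\tag{C.2}$$
With (3.1) and the Cauchy–Schwarz inequality, this gives $E\log f_K(V)\le o(T)$. Also,
$$E\log\ell_X(V)=T\psi'(\sigma)+o(T).\tag{C.3}$$
Since $x\mapsto\mu_K(x)\ell_x(V)/f_K(V)$ is a probability distribution,
$$I(X;U|K)\ge I(X;V|K)\ge E\log\frac{\ell_X(V)}{f_K(V)}\ge T\psi'(\sigma)-o(T).$$
This proves the lemma under (a) when $S'\le S_1$. In the remaining cases we show that $I(X;U|K)\ge T(S+\psi(1))-o(T)$.

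**Step 2: secrecy controls overlaps.** Define a finite measure and an event by
$$\mathsf P(k,x,x',dz)=\frac1M\mu_k(x)\mu_k(x')\ell_x(z)\ell_{x'}(z)\,\pi(dz),$$
$$\mathcal G=\{f_k(z)\le2,\ N(z)\le T^2,\ \omega(x,x')\ge1\}.$$
We claim that
$$\mathsf P(\mathcal G)\le O(T^4)\,\delta.\tag{C.4}$$

Put $a=A_z/\bar c$. Adding a point at $s$ multiplies $\ell_x$ by $1+a(x(s)-q)$. So the second difference
$$\nabla_{s,t}f_k(z)=f_k(z+\{s,t\})-f_k(z+\{s\})-f_k(z+\{t\})+f_k(z)$$
equals $a^2\sum_x\mu_k(x)\ell_x(z)(x(s)-q)(x(t)-q)$. Consequently,
$$\iint(\nabla_{s,t}f_k)^2\,ds\,dt=a^4\sum_{x,x'}\mu_k(x)\mu_k(x')\ell_x\ell_{x'}\,\omega(x,x')^2.\tag{C.5}$$
All terms on the right are nonnegative, so different waveforms cannot cancel each other.

If $f_k(z)\le2$, the four values in the second difference are at most $B=2(c_1/\bar c)^2$. On $[0,B]$ we have $(t-1)^2\le2B\,d(t\|1)$. Thus $(\nabla_{s,t}f_k)^2$ is at most $8B$ times the sum of $d(f_k\|1)$ over the four configurations.

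Mecke's formula [19, Ch. 4] states that, for $G\ge0$,
$$\int E_\pi G(z+\{s\})\,ds=\frac{E_\pi[NG]}{\bar c},\qquad\iint E_\pi G(z+\{s,t\})\,ds\,dt=\frac{E_\pi[N(N-1)G]}{\bar c^2}.$$
Apply it with $G=d(f_k\|1)\mathbf 1\{N\le T^2+2\}$. It shows that the $\pi$-integral of (C.5) over $\{f_k\le2,\ N\le T^2\}$ is at most $O(T^4)D(P_k\|\pi)$. Averaging over $k$ proves (C.4).

Next,
$$\ell_x\ell_{x'}\,d\pi=e^{h(\tilde c_1)\omega(x,x')}\,d\Pi_{c(x)c(x')/\bar c},\tag{C.6}$$
so the total mass of $\mathsf P$ is at most $e^{O(T)}$. Let $\mathsf Q$ be any probability law with $\mathsf Q(\mathcal G)\to1$. The log-sum inequality on $\mathcal G$ and its complement gives
$$D(\mathsf Q\|\mathsf P):=E_{\mathsf Q}\log\frac{d\mathsf Q}{d\mathsf P}\ge ST-o(T).\tag{C.7}$$

**Step 3: the straight line under (a).** Let $S'>S_1$, so that $\sigma=1$. Let $\mathsf Q$ be the law of $(K,X,X',V)$, with $V$ as in Step 1. Then $\mathsf Q(\mathcal G)\to1$ by (C.2) and the overlap hypothesis.

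Let $\mathsf P_0$ be $\mathsf P$ without the factors $\ell_x\ell_{x'}$. Given $(K,U)$, the replica is independent of $(X,V)$. By the chain rule and data processing,
$$\begin{aligned}D(\mathsf Q\|\mathsf P_0)&=E\,D(P_{V|X}\|\pi)+I(X';X,V|K)\\&\le E\,D(P_{V|X}\|\pi)+I(X;U|K).\end{aligned}\tag{C.8}$$
The first term is
$$T\langle d(\tilde c_1\|\bar c)\rangle+o(T)=T\big(2\psi'(1)-\psi(1)\big)+o(T).$$
The pairs $(X,V)$ and $(X',V)$ have the same law. Subtracting (C.3) twice therefore gives
$$D(\mathsf Q\|\mathsf P)\le I(X;U|K)-T\psi(1)+o(T).\tag{C.9}$$
Comparison with (C.7) finishes this case.

**Step 4: the straight line under (b).** Now draw $V\sim\Pi_{c(X)c(X')/\bar c}$, and let $\mathsf Q$ be the law of $(K,X,X',V)$. Put $r=\omega/(q(1-q)T)$. With probability tending to one, $0\le r\le1+o(1)$.

By (3.2), the joint distribution of $(X(t),X'(t))$ for uniform $t$ is, up to $o(1)$, a mixture of two couplings of Bernoulli($q$) variables. These are the identical coupling, with weight $r$, and the independent coupling, with weight $1-r$. So replacing $c(X)$ by $c(X)c(X')/\bar c$ costs
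$$T\big(rS_1+(1-r)I(c)\big)+o(T).$$
By (b), (C.1) and (3.3), we again have $\mathsf Q(\mathcal G)\to1$.

From (C.6) and the conditional independence of $X$ and $X'$ given $(K,U)$,
$$\begin{aligned}D(\mathsf Q\|\mathsf P)&=I(X;X'|K)-h(\tilde c_1)E\omega\\&=I(X;U|K)-I(X;U|K,X')-h(\tilde c_1)E\omega .\end{aligned}$$
Every law $P$ satisfies the Bhattacharyya bound
$$D(P\|\Pi_\lambda)+D(P\|\Pi_{\lambda'})\ge\int(\sqrt\lambda-\sqrt{\lambda'})^2dt .$$
By symmetry in $X$ and $X'$, and then by (b) and (3.2),
$$\begin{aligned}I(X;U|K,X')&=\tfrac12E\big[D(P_{U|KXX'}\|\Pi_{u(X)})+D(P_{U|KXX'}\|\Pi_{u(X')})\big]\\&\ge\tfrac12h(u)\,E|X\triangle X'|\\&\ge h(\tilde c_1)\big(q(1-q)T-E\omega\big)-o(T).\end{aligned}$$
The terms in $E\omega$ cancel, and (C.9) follows. Comparison with (C.7) completes the proof. ∎

## Appendix D: Proof of Theorem 6.1

**Direct part.** Use $ML$ orthogonal signals of energy $2T$, with $L$ signals for each message. Their likelihood ratios are i.i.d. under $\pi$. The calculation of Appendix A gives
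$$\epsilon\le(ML)^\rho e^{-\rho b^2T/(1+\rho)}\qquad(0<\rho\le1).$$
So exponent $F$ is attained at total rates below $R_B^G(F)$.

For independent centered variables and $1\le\beta\le2$, we have $E|\sum_j\xi_j|^\beta\le2\sum_jE|\xi_j|^\beta$ [20]. Eve's likelihood ratios satisfy $E\ell_j^\beta=e^{\beta(\beta-1)c^2T}$. Hence
$$\partial\le4L^{1/\beta-1}e^{(\beta-1)c^2T}.$$
With $\beta=\min\{1+\sqrt S/c,\,2\}$, exponent $S$ is attained when $T^{-1}\log L$ exceeds $R_E^G(S)$.

**Converse part.** Let $R>0$ be achievable, with $\log M=RT+o(T)$. We may assume that $X$ takes finitely many values, all with $\|X\|^2=2T$. To see this, project $X$ on finitely many basis vectors and quantize it inside the ball. Then add the missing energy along one of $n$ further basis vectors, chosen uniformly. The last step changes the output laws by at most $e^{O(T)}/\sqrt n$ in $L^1$. For fixed $T$, all these changes can be made arbitrarily small.

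Put $\omega(x,x')=\int xx'\,dt$. Let $U_a$ be the observation of $aX$ in white noise, and let $\Lambda^a_k$ be its density given $K=k$ with respect to $\pi$. Define
$$D_a=E\log\Lambda^a_K(U_a)=a^2T-I(X;U_a|K).$$
By data processing, both $D_a$ and $I(X;U_a|K)$ are nondecreasing in $a$.

Replacing a signal $y'$ by $y$ costs $\|y-y'\|^2/2$, and the log-likelihood ratio again has variance $O(T)$. The proof of (B.7) applies with $\kappa=a^2$. Thus a replica given $(K,U_a)$ satisfies
$$\Pr\{\omega<1,\ \Lambda^a_K(U_a)\ge t\}\le e^{a^2}/t.\tag{D.1}$$

**Step 1: reliability.** Let $0\le F'<\min\{F,b^2/2\}$, or $F'=F=0$. Put $u=\sqrt{R_B^G(F')}$ and $\theta=\min\{1,4u^2/b^2\}$. Bob's output can be written as $\sqrt\theta\,Y'+\sqrt{1-\theta}\,Y''$. Here $Y'$ and $Y''$ have signals $\sqrt\theta\,bX$ and $\sqrt{1-\theta}\,bX$ and independent noises.

Repeat Step 1 of Appendix B, replacing $Y'$ by $U_u$ and the signal of $Y''$ by $\sqrt{1-\theta}\,b(X+X^\circ)/2$. The bound (B.2) holds with $X$ in place of $X-q$, and the new law is symmetric in the two copies. On $\mathcal A$ the cost is
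$$(\sqrt\theta\,b-u)^2T+(1-\theta)b^2\,\frac{4T-2\omega}{8}\le T\big(F'+\eta b^2/4\big).$$
So (B.4) holds for $U_u$. As in Steps 1 and 3 of Appendix B, it follows that
$$I(X;U_u|K)\le(u^2-R)T+o(T),\qquad D_u\ge RT-o(T),\tag{D.2}$$
and that the replica given $(K,U_u)$ satisfies $\Pr\{\omega\ge1\}\to1$. As before, $R\le u^2$ forces $F<b^2/2$. It now suffices to prove that $R\le u^2-R_E^G(S)$.

**Step 2: secrecy controls overlaps.** Put $c_T=\sqrt{c^2-1/T}$. By adding independent noise and rotating, Eve can split her output into $Z'=U_{c_T}$ and $Z''=U_{1/\sqrt T}$ with independent noises. This maps $\pi$ to $\pi\times\pi$. By the triangle inequality,
$$E\|P_{Z''|K,Z'}-\pi\|_1\le2\partial .$$

Work in the finite-dimensional span of the signals. Let $\Sigma=E[XX^{\mathsf T}|K,Z']$, and let $\|\Sigma\|$ be its Hilbert–Schmidt norm. Put $A=\Sigma/\|\Sigma\|$ and $G(z)=z^{\mathsf T}Az-\operatorname{tr}A$. The mean of $G$ is zero under $\pi$ and is $\|\Sigma\|/T$ under $P_{Z''|K,Z'}$.

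For standard Gaussian $\xi$ and $\|y\|^2\le2$,
$$G(y+\xi)=(\xi^{\mathsf T}A\xi-\operatorname{tr}A)+2y^{\mathsf T}A\xi+y^{\mathsf T}Ay .$$
Since $\|A\|=1$, diagonalizing $A$ shows that $Ee^{|G(y+\xi)|/8}$ is bounded by an absolute constant. Truncating $G$ at $\pm T^2$ therefore gives
$$E\|\Sigma\|\le2T^3\partial+O(Te^{-T^2/16})\le e^{-ST+o(T)}.\tag{D.3}$$

**Step 3: the curved part.** Let $c\le v<c+\sqrt S$. Draw $\hat X$ by applying the posterior kernel of the model $U_v$ to $(K,Z')$. Then
$$\Pr\{\omega(X,\hat X)\ge1\}\le E[\hat X^{\mathsf T}\Sigma\hat X]\le2T\,E\|\Sigma\|\le e^{-ST+o(T)}.$$
Replacing $Z'$ by $U_v$ costs $(v-c)^2T+o(T)$, and $(v-c)^2<S$. By (3.3), the replica given $(K,U_v)$ satisfies $\Pr\{\omega\ge1\}\to0$. Then (D.1) gives $\Pr\{\Lambda_K^v(U_v)\ge T\}\to0$.

Since $E\Lambda_K^v(U_v)\le e^{2v^2T}$, the variables $(\log\Lambda_K^v)^+/T$ are uniformly integrable. Hence $D_v=o(T)$. By (D.2) and monotonicity, $v<u$, and
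$$v^2T-o(T)=I(X;U_v|K)\le(u^2-R)T+o(T).$$
Letting $v\uparrow c+\sqrt S$ proves the claim for $S\le c^2$.

**Step 4: the straight line.** Let $S>c^2$ and $v=2c$. By Step 3, $v<u$ and $D_v=o(T)$. Obtain $V=U_v$ by degrading $U_u$, and let $X'$ be the replica given $(K,U_u)$. Let $\ell_x$ be the density of $Z'$ given $X=x$ with respect to $\pi$, and put
$$\Psi_k(z)=\sum_{x,x'}\mu_k(x)\mu_k(x')\ell_x(z)\ell_{x'}(z)\big(\omega(x,x')^2+e^{-2ST}\big).$$
This equals $(\Lambda_k^{c_T})^2(\|\Sigma\|^2+e^{-2ST})$. By (D.3) and the variational formula for divergence,
$$-ST+o(T)\ge\log\Big(\frac1M\sum_kE_\pi\sqrt{\Psi_k}\Big)\ge\tfrac12E\log\Psi_K(V)-D_v .\tag{D.4}$$
The same formula, applied conditionally on $(K,V)$, gives
$$E\log\Psi_K(V)\ge2E\log\ell_X(V)+E\log(\omega^2+e^{-2ST})-E\,D(P_{XX'|K,V}\|\mu_K\times\mu_K).$$

The first term is $2(2vc_T-c_T^2)T=6c^2T+o(T)$. The second is at least $-2ST\Pr\{\omega<1\}=-o(T)$. By the chain rule as in (C.8), the expected divergence is at most $v^2T+I(X;U_u|K)$. Substituting in (D.4) gives
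$$I(X;U_u|K)\ge2(S+c^2)T-o(T).$$
With (D.2), this proves $R\le u^2-R_E^G(S)$. Finally let $F'\to F$. ∎
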